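\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title[Log del Pezzo pairs and anticanonical models]{An elementary proof of the anticanonical characterization of log del Pezzo pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Park showed that a smooth projective surface with big anticanonical divisor underlies a klt (resp.\ weak lc) del Pezzo pair exactly when its anticanonical model is a klt (resp.\ lc) del Pezzo surface. We give a short proof, which includes the construction of the model and treats both cases and all characteristics at once. It uses no minimal model theory, no classification, and no vanishing theorem on the surface other than Serre's. We also recover their comparison of the smooth models of log del Pezzo pairs.
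\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed, and its characteristic is arbitrary. A smooth projective surface $X$ that underlies a log del Pezzo pair has big anticanonical divisor. Hwang and Park \cite{HP} found that the anticanonical model decides whether the converse holds for a given $X$ (the terminology is recalled in Section \ref{prelim}).

The purpose of this paper is to prove their theorem from first principles. It is the equivalence of (1) and (3) below.

\begin{theorem}[cf.\ Theorem 1.1 of \cite{HP}]\label{main}
Let $X$ be a smooth projective surface such that $-K_X$ is big, with Zariski decomposition $-K_X=P+N$. The following are equivalent.
\begin{enumerate}
\item There is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is a klt (resp.\ weak lc) del Pezzo pair.
\item The pair $(X,N)$ is klt (resp.\ lc).
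\item The anticanonical model of $X$ exists and is a klt (resp.\ lc) del Pezzo surface.
\end{enumerate}
When these conditions hold, $P$ is semiample.
\end{theorem}

Once $P$ is known to be semiample, Theorem \ref{main} is a comparison of coefficients. The substance of the theorem is therefore the following statement. It produces the anticanonical model and shows at the same time that the canonical divisor of the model is $\Q$-Cartier.

\begin{proposition}\label{free}
In the setting of Theorem \ref{main}, if no coefficient of $N$ exceeds $1$, then $P$ is semiample.
\end{proposition}

The proof rests on one choice. On a connected component of the locus of curves orthogonal to $P$, take a \emph{minimal} divisor $Z>0$ such that every section of $\OO_Z(mP)$ extends to $X$. Minimality forces either $Z\simeq\PP^1$ or $Z\leq N$, and in both cases $\OO_Z(mP)$ is trivial. A trivializing section then extends to $X$ and has no zero on that component.

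Earlier proofs obtain this step from deeper results. The argument of \cite{HP} takes the existence and structure of the model from Sakai \cite{Sak84} and B\u{a}descu \cite{B83,B01}. It also uses the theorem that numerically lc surface singularities are $\Q$-Gorenstein, the classification of lc surface singularities, and the polyhedrality of the cone of curves (see \cite{TVV}). In characteristic zero, Cascini and Gongyo \cite{CG} proved the klt case in every dimension using \cite{BCHM}, and Zhu \cite{Zhu} extended their result to varieties that are not $\Q$-Gorenstein. The proof closest to ours is that of Choi, Hwang and Park \cite[Section 3]{CHP} (see also \cite{CP}). It uses the Zariski decomposition over $\mathbb{C}$, with finite generation of the anticanonical ring as a hypothesis. The lc statements of \cite{CG,CHP} carry the same hypothesis. On a surface one could instead quote Shokurov's semiampleness theorem in characteristic zero (\cite[Proposition 2.5]{Sh}, see also \cite{G}), or Tanaka's base point free theorem for klt surfaces in positive characteristic \cite{Ta}. We use none of these results.

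Thus our contribution is the proof of Proposition \ref{free}, rather than its statement. The deduction of Theorem \ref{main} follows the idea of \cite{HP,CHP} of reading the singularities off from $N$, and the boundaries we use are those of \cite{HP}. The ingredients of the proof of Proposition \ref{free} also have a history. Removing one curve at a time goes back to Artin \cite{A} and Laufer \cite{La}, and minimal subcurves are used to study linear systems in \cite{CFHR}. Sections are lifted from a thickened null locus in \cite{Ke,FT}. The alternative between rational curves and curves with trivial dualizing sheaf is familiar from the study of log canonical rings \cite{Ft,Fu}.

In \cite{HP}, Theorem \ref{main} is refined to a comparison of five classes of smooth projective surfaces $X$. We keep the names given there.
\begin{enumerate}
\item $X\in LD$ if $-K_X$ is big and the anticanonical model of $X$ is a klt del Pezzo surface.
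\item $X\in ES$ if there is a klt del Pezzo pair $(X,\Delta)$.
\item $X\in NS$ if there is such a pair in which $\Delta$ has simple normal crossing (\emph{snc}) support.
\item $X\in EP$ if there is a log resolution $g\colon X\to Y$ of a klt del Pezzo pair $(Y,\Delta_Y)$ with $g^*(K_Y+\Delta_Y)\geq K_X+g_*^{-1}\Delta_Y$.
\item $X\in NP$ if $X$ is the minimal resolution of $Y$ for some klt del Pezzo pair $(Y,\Delta_Y)$ with snc boundary.
\end{enumerate}
The classes $LCD$, $WES$, $WNS$, $WEP$ and $WNP$ are defined in the same way from lc del Pezzo surfaces and weak lc del Pezzo pairs.

\begin{theorem}[Theorems 1.2 and 1.5 of \cite{HP}]\label{classes}
We have
\begin{gather*}
LD=ES=NS=EP=NP,\\
LCD=WES=WNS=WEP=WNP.
\end{gather*}
\end{theorem}

The proof of Theorem \ref{main} is complete at the end of Section \ref{pairs}. Theorem \ref{classes} needs one more fact, namely that the curves orthogonal to $P$ form an snc divisor. In Section \ref{snc_s} we deduce this from basic properties of the Picard scheme, with no assumption on the singularities of the model.

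\section{Preliminaries}\label{prelim}

We use adjunction, Serre duality, Serre vanishing and the Hodge index theorem as in \cite{Har}. For a birational morphism $g\colon X\to Y$, canonical divisors are chosen so that $g_*K_X=K_Y$.

\subsection{Log del Pezzo pairs}
A \emph{pair} $(Y,\Delta)$ consists of a normal projective surface and an effective $\Q$-divisor for which $K_Y+\Delta$ is $\Q$-Cartier. Take a log resolution $g\colon W\to Y$ and write $K_W+\Delta_W=g^*(K_Y+\Delta)$. The pair is \emph{klt} (resp.\ \emph{lc}) if all coefficients of $\Delta_W$ are $<1$ (resp.\ $\leq1$). This does not depend on $g$ (see \cite[Section 2.3]{KM}). Computing on a single log resolution gives the following facts for a pair $(X,B)$ with $X$ smooth.
\begin{itemize}
\item[(S1)] If $(X,B)$ is klt (resp.\ lc) and $0\leq B'\leq B$, then so is $(X,B')$.
\item[(S2)] If $(X,B)$ is klt and $L\geq0$, then $(X,B+\epsilon L)$ is klt for small rational $\epsilon>0$.
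\item[(S3)] If $g\colon X\to Y$ is birational and $K_X+B=g^*(K_Y+\Delta)$, then $(X,B)$ is klt (resp.\ lc) if and only if $(Y,\Delta)$ is.
\end{itemize}

\begin{definition}
A \emph{klt} (resp.\ \emph{lc}) \emph{del Pezzo pair} is a klt (resp.\ lc) pair $(Y,\Delta)$ with $-(K_Y+\Delta)$ ample. We add the word \emph{weak} when $-(K_Y+\Delta)$ is only required to be nef and big. When $\Delta=0$, we speak of a del Pezzo \emph{surface}.
\end{definition}

\subsection{Nef and big divisors}
Let $P$ be any nef and big $\Q$-divisor on a smooth projective surface $X$. We write $\Null(P)$ for the union of the integral curves $C$ with $P.C=0$. The next two lemmas are well-known forms of the negativity lemma and of Kodaira's lemma.

\begin{lemma}\label{neg}
Let $D$ be a $\Q$-divisor on $X$. If every curve $C$ having positive coefficient in $D$ satisfies $P.C=0$ and $D.C\geq0$, then $D\leq0$.
\end{lemma}

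\begin{proof}
Write $D=D_+-D_-$, where $D_+$ and $D_-$ are effective without common components. Then $P.D_+=0$ and $D_+^2\geq D.D_+\geq0$. Since $P^2>0$, the Hodge index theorem shows that $D_+$ is numerically trivial. Being effective, it is zero.
\end{proof}

\begin{lemma}\label{kod}
There is an effective $\Q$-divisor $L$ with support $\Null(P)$ such that $P-\epsilon L$ is ample for every rational $\epsilon\in(0,1]$.
\end{lemma}

\begin{proof}
A big $\Q$-divisor is the sum of an ample and an effective one (\cite[Lemma 2.60]{KM}). So we may choose $L\geq0$, with as few components as possible, such that $P-L$ is ample. Suppose that a curve $C$ with $P.C>0$ has coefficient $c>0$ in $L$. For a large integer $t$, the divisor $tP+cC$ is nef, and hence
$$(P-L)+(tP+cC)=(1+t)\Bigl(P-\frac{L-cC}{1+t}\Bigr)$$
is ample. This contradicts the choice of $L$. Conversely, $P.C=0$ implies $L.C<0$, so that $C$ is a component of $L$. Finally, $P-\epsilon L=(1-\epsilon)P+\epsilon(P-L)$ is ample.
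\end{proof}

\subsection{Anticanonical models}\label{model}
Let $X$ be a smooth projective surface with $-K_X$ big. We need only the following properties of the Zariski decomposition $-K_X=P+N$ (\cite{Zar}, \cite[Chapter 14]{B01}): the $\Q$-divisor $P$ is nef and big, and the $\Q$-divisor $N$ is effective and supported on $\Null(P)$. In particular,
\begin{equation}\label{KN}
K_X.C=-N.C\quad\text{for every curve }C\subset\Null(P).
\end{equation}

An \emph{anticanonical morphism} is a birational morphism $f\colon X\to Y$ onto a normal projective surface that contracts exactly the curves in $\Null(P)$. If it exists, it is unique up to isomorphism, and $Y$ is the \emph{anticanonical model} of $X$. If $P$ is semiample, then $|mP|$ defines such a morphism for large and divisible $m$, and $mP\sim f^*H$ for an ample Cartier divisor $H$ on $Y$. In this case $Y=\Proj\bigoplus_{n\geq0}H^0(X,-nK_X)$.

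One may also make semiampleness of $P$ part of the definition of the model. Theorem \ref{main} holds with either definition, because we prove semiampleness in $(2)\Rightarrow(3)$ and do not use it in $(3)\Rightarrow(2)$.

\section{Existence of anticanonical models}\label{exist}

This section contains the proof of Proposition \ref{free}. We use the following observation twice.
\begin{itemize}
\item[$(*)$] On a connected reduced projective curve, a nonzero section of a line bundle of degree zero on every component vanishes nowhere.
\end{itemize}
Indeed, a section that vanishes at a point vanishes on every component through that point, and hence everywhere by connectedness.

\begin{proof}[Proof of Proposition \ref{free}]
Take $L$ as in Lemma \ref{kod}. By Serre vanishing, we can fix an integer $m>0$ such that $mN$ and $mL$ are $\Z$-divisors, $mP-mL$ is very ample, and $H^1(X,mP-mL)=0$. Put $M=\OO_X(mP)$. All base points of $M$ lie on the support of $L$, which is $\Null(P)$. We fix a connected component $\Gamma$ of $\Null(P)$, with its reduced structure, and show that it contains no base point.

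Call an effective $\Z$-divisor $Z$ \emph{liftable} if the restriction map
$$H^0(X,M)\longrightarrow H^0(Z,M|_Z)$$
is surjective. The divisor $mL$ is liftable, and so is every connected component of a liftable divisor. Hence there are nonzero liftable divisors supported in $\Gamma$. Let $Z$ be a minimal one; it is connected.

\begin{claim}\label{triv}
The line bundle $M|_Z$ is trivial.
\end{claim}

Granting the claim, we extend a trivializing section of $M|_Z$ to $X$. The extension is not identically zero on $\Gamma$, so by $(*)$ it has no zero on $\Gamma$. Thus $M$ is globally generated.
\end{proof}

\begin{proof}[Proof of Claim \ref{triv}]
There are two cases.

\emph{Case 1: $(K_X+Z).C<0$ for some irreducible component $C$ of $Z$.} Consider the exact sequence
$$0\longrightarrow M(C-Z)|_C\longrightarrow M|_Z\longrightarrow M|_{Z-C}\longrightarrow0.$$
The line bundle on the left has degree
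$$C^2-Z.C>C^2+K_X.C=2p_a(C)-2,$$
so its $H^1$ vanishes by duality on $C$. Every section of $M|_{Z-C}$ therefore extends to $Z$, and then to $X$. Thus $Z-C$ is liftable, and minimality gives $Z=C$. The displayed inequality now reads $0>2p_a(C)-2$. Hence $Z\simeq\PP^1$, and $M|_Z$ is trivial because it has degree zero.

\emph{Case 2: $(K_X+Z).C\geq0$ for every irreducible component $C$ of $Z$.} By \eqref{KN}, this says that $(Z-N).C\geq0$ for these $C$. Lemma \ref{neg} gives $Z\leq N$. Since the coefficients of $N$ are at most $1$, the divisor $Z$ is reduced and has no component in common with the effective divisor $N-Z$. As $(N-Z).C\leq0$ for every component $C$ of $Z$, the supports of $N-Z$ and $Z$ are disjoint. From $mP=-m(K_X+Z)-m(N-Z)$ we obtain
$$M|_Z\simeq\omega_Z^{\otimes(-m)}.$$
In particular, $\omega_Z$ has degree zero on every component, and $\chi(\OO_Z)=-\frac12(K_X+Z).Z=0$. Hence $h^0(\omega_Z)=h^1(\OO_Z)=h^0(\OO_Z)=1$. By $(*)$, $\omega_Z$ is trivial, and so is $M|_Z$.
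\end{proof}

\begin{remark}
A classical example (cf.\ \cite[Chapter 14]{B01}) shows that the bound $1$ in Proposition \ref{free} cannot be raised. Let $T$ be a complex curve of genus $g\geq2$, and let $A$ be a very general divisor of degree $e>2g-2$ on $T$. If $C\simeq T$ is the negative section of $X=\PP(\OO_T\oplus\OO_T(-A))$, then $-K_X$ is big and $N=(1+\frac{2g-2}{e})C$. The divisor $eP|_C\sim(2g-2)A-eK_T$ has degree zero and is not torsion, so $P$ is not semiample.
\end{remark}

\section{KLT and weak LC del Pezzo pairs}\label{pairs}

We now prove Theorem \ref{main} by comparing each of (1) and (3) with (2).

\subsection{$(1)\Rightarrow(2)$}
Let $(X,\Delta)$ be as in (1). A curve $C$ with positive coefficient in $N-\Delta$ is a component of $N$. So $P.C=0$, and \eqref{KN} gives
$$(N-\Delta).C=-(K_X+\Delta).C\geq0.$$
By Lemma \ref{neg}, we have $N\leq\Delta$. Now apply (S1).

\subsection{$(2)\Rightarrow(1)$}\label{boundary}
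The divisor $-(K_X+N)=P$ is nef and big, so in the lc case we take $\Delta=N$. In the klt case we take $\Delta=N+\epsilon L$, with $L$ as in Lemma \ref{kod} and $\epsilon>0$ small and rational. Then $(X,\Delta)$ is klt by (S2), and $-(K_X+\Delta)=P-\epsilon L$ is ample. In both cases $\Delta$ is supported on $\Null(P)$.

\subsection{$(3)\Rightarrow(2)$}
Let $f\colon X\to Y$ be an anticanonical morphism such that $K_Y$ is $\Q$-Cartier. The divisor
$$D:=K_X+N-f^*K_Y=-P-f^*K_Y$$
satisfies $f_*D=0$, so it is supported on $\Null(P)$. By the second expression, it has degree zero on every curve in $\Null(P)$. Lemma \ref{neg}, applied to $D$ and to $-D$, gives
\begin{equation}\label{crepant}
K_X+N=f^*K_Y.
\end{equation}
Hence (3) implies (2) by (S3).

\subsection{$(2)\Rightarrow(3)$}
The coefficients of $N$ are at most $1$, so $P$ is semiample by Proposition \ref{free}. Thus the anticanonical morphism $f\colon X\to Y$ exists, and $mP\sim f^*H$ for some $m>0$ and some ample Cartier divisor $H$. Since $f_*N=0$, pushing forward gives $-mK_Y\sim H$. So $-K_Y$ is $\Q$-Cartier and ample. Therefore \eqref{crepant} holds, and $Y$ is klt (resp.\ lc) by (S3). This proves Theorem \ref{main}. \qed

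\section{Existence of snc boundary divisors}\label{snc_s}

It remains to prove Theorem \ref{classes}. The additional input is the following lemma, which we prove at the end of the section. It appears as \cite[Lemma 2.5]{HP} for anticanonical models with rational or lc singularities.

\begin{lemma}\label{snc}
Let $X$ be a smooth projective surface such that $-K_X$ is big, with Zariski decomposition $-K_X=P+N$. Then $\Null(P)$ is an snc divisor.
\end{lemma}

We name the klt classes below. Each step applies to the lc classes as well.

\subsection{$LD=ES=NS$}
If $X\in ES$, then $-K_X=-(K_X+\Delta)+\Delta$ is big. So $LD=ES$ by Theorem \ref{main}. The boundary chosen in Subsection \ref{boundary} is snc by Lemma \ref{snc}, and hence $ES=NS$.

\subsection{$NS\subset EP\cap NP$}
Use the identity morphism of $X$.

\subsection{$EP\cup NP\subset ES$}
Let $g\colon X\to Y$ and $\Delta_Y$ be as in the definition of either class, and write $K_X+B=g^*(K_Y+\Delta_Y)$. The divisor $Q:=-(K_X+B)$ is nef and big.

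We check that $B\geq0$. For $EP$, the definition gives $B\geq g_*^{-1}\Delta_Y$. For $NP$, a curve $C$ with negative coefficient in $B$ is $g$-exceptional. So $Q.C=0$, and $-B.C=K_X.C\geq0$ because $g$ is the minimal resolution. Lemma \ref{neg}, with $Q$ in place of $P$, gives $-B\leq0$.

By (S3), $(X,B)$ is a weak klt (resp.\ weak lc) del Pezzo pair. This finishes the lc case. In the klt case, take $L$ from Lemma \ref{kod} applied to $Q$. By (S2), $(X,B+\epsilon L)$ is a klt del Pezzo pair for small rational $\epsilon>0$. This proves Theorem \ref{classes}, and it shows that the snc condition in the definitions of $NP$ and $WNP$ may be omitted. \qed

\subsection{Proof of Lemma \ref{snc}}
We use the following standard facts about the Picard scheme of a projective $k$-scheme $V$ (\cite[Sections 8.4 and 9.2]{BLR}).
\begin{itemize}
\item[(P1)] The tangent space of $\Pic^0_V$ at the origin is $H^1(\OO_V)$, functorially in $V$. If $H^2(\OO_V)=0$, then $\Pic^0_V$ is smooth.
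\item[(P2)] If $V$ is a smooth variety, then $\Pic^0_V$ is proper.
\item[(P3)] If $V$ is a reduced curve with normalization $\widetilde V$, then $\Pic^0_V\to\Pic^0_{\widetilde V}$ has affine kernel.
\end{itemize}
The Picard scheme was applied to normal del Pezzo surfaces by Schr\"oer \cite{Sc}. The first step below is the usual one for rational surfaces (cf.\ \cite{Sak84,TVV}).

Let $Z\geq0$ be a $\Z$-divisor supported on $\Null(P)$. Since $P$ is nef and $P.(K_X+Z)=-P^2<0$, we have $H^0(X,K_X+Z)=0$. By duality, $H^2(\OO_X(-Z))=0$. Thus $H^1(\OO_X)\to H^1(\OO_Z)$ is surjective. Taking $Z=0$, we also get $H^2(\OO_X)=0$.

Now let $Z=C_1+\dots+C_r$ be a connected component of $\Null(P)$, with its reduced structure. By (P1), the restriction $\Pic^0_X\to\Pic^0_Z$ is a homomorphism of smooth connected algebraic groups with surjective differential. It is therefore surjective, and $\Pic^0_Z$ is proper by (P2). The kernel of $\Pic^0_Z\to\Pic^0_{\widetilde Z}$ is then proper, and it is affine by (P3), so it is finite. Comparing dimensions gives $h^1(\OO_Z)\leq\sum_i g(\widetilde C_i)$. Computing $h^1(\OO_Z)=p_a(Z)$ by adjunction, we can rewrite this as
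$$\sum_i\bigl(p_a(C_i)-g(\widetilde C_i)\bigr)+\Bigl(\sum_{i<j}C_i.C_j-(r-1)\Bigr)\leq0.$$
Each term of the first sum is nonnegative, and so is the second bracket because $Z$ is connected. Hence all of them vanish. So every $C_i$ is smooth, and the graph with $C_i.C_j$ edges between the vertices $i\neq j$ is a tree. A tree has no double edge and no triangle, so the $C_i$ meet transversally and no three of them share a point. \qed

\medskip

Since $N$ has snc support, condition (2) of Theorem \ref{main} depends only on the coefficients of $N$. This gives back the numerical criteria of \cite[Corollaries 3.4 and 4.1]{HP}.

\begin{corollary}
The conditions of Theorem \ref{main} hold if and only if all coefficients of $N$ are $<1$ (resp.\ $\leq1$).
\end{corollary}

\end{document}
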